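\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\def\Q{\mathbf{Q}}\def\C{\mathbf{C}}\def\N{\mathbf{N}}
\def\qb{\overline{\Q}}
\def\dg{\operatorname{\widehat{deg}}}
\def\hmu{\widehat{\mu}}
\def\mmax{\widehat{\mu}_{\mathrm{max}}}
\def\du{^{\mathsf{v}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ann}{Ann}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title{Minima, slopes and graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\footnotetext{MSC 2020: 11G50 (11H06, 14G40, 13D40).}
\footnotetext{\textbf{Keywords}: Hermitian adelic bundle, maximal slope,
absolute minimum, tensor product, absolute Siegel lemma, Hilbert
polynomial.}

\begin{abstract}
Gaudron and R\'emond bounded the absolute minimum of a tensor product of
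Hermitian adelic bundles from below, using Zhang's theorem on successive
minima. We prove their inequality, and the absolute Siegel lemma with
Zhang's constant, from Minkowski's first theorem and the Hilbert
polynomial. A one-page Noetherian induction on the graded quotients of
the symmetric algebra replaces the Arakelov geometry of projective
varieties.
\\[.2cm] \textsc{R\'esum\'e}.
L'in\'egalit\'e de Gaudron et R\'emond sur le minimum absolu d'un produit
tensoriel et le lemme de Siegel absolu de Zhang sont d\'eduits ici du
premier th\'eor\`eme de Minkowski, par une r\'ecurrence noeth\'erienne
sur les quotients gradu\'es de l'alg\`ebre sym\'etrique.
\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof of the central inequality of Gaudron
and R\'emond \cite{GR}, which controls the absolute minimum of a tensor
product of two Hermitian adelic bundles. The theorems below are known.
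Our contribution is a proof that does not use Zhang's theorem on
successive minima or the theory on which it rests.

A Hermitian adelic bundle $E$ over a number field is a vector space
carrying a norm at each place. Over $\Q$ it amounts to a Euclidean
lattice. Multiplying the norms of a vector gives its height, and the
\emph{absolute minimum} $\Lambda(E)$ is the infimum of the heights of the
nonzero vectors with algebraic coordinates. The \emph{slope} $\hmu(E)$
extends the quantity $-(\log\mathrm{covolume})/\mathrm{rank}$ of a
lattice, and the \emph{maximal slope} $\mmax(E)$ is the largest slope of a
nonzero subspace. Definitions are given in Section~\ref{Srap}.

Minkowski's theorem compares minimum and slope over a fixed number field,
with a constant that involves the discriminant. Over $\qb$ the
discriminant disappears. This is the absolute Siegel lemma, in which we
write $H_n=1+1/2+\cdots+1/n$.

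\begin{theo}[Zhang]\label{Tsiegel}
A Hermitian adelic bundle $E$ of dimension $n\ge1$ satisfies
$$1\le\Lambda(E)\,e^{\mmax(E)}\le e^{(H_n-1)/2}\le\sqrt n.$$
\end{theo}

The upper bound is usually obtained by applying \cite[Theorem 5.2]{Zhang}
to a projective space and computing the height of that space (see
\cite[\S\,4.2]{DP} and \cite[\S\,3]{GR}). Zhang's proof relies on
arithmetic intersection theory, on the arithmetic Hilbert--Samuel theorem
\cite{GS}, and on an arithmetic Nakai--Moishezon criterion that requires
extending sections with control of their supremum norms. Roy and Thunder
\cite{RT} found an elementary argument, but their constant is exponential
in $n$.

For tensor products the size of the constant matters. The following
result, Th\'eor\`eme~1.3 of \cite{GR}, has no error term because the
factor $\sqrt n$ above cancels exactly against the one in Hadamard's
inequality.

\begin{theo}[Gaudron--R\'emond]\label{Tprin}
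Let $E$ and $F$ be nonzero Hermitian adelic bundles over a number field.
Then
$$\Lambda(E)\,e^{-\mmax(F)}\le\Lambda(E\otimes F).$$
\end{theo}

Conversely, this inequality implies Theorem~\ref{Tsiegel} with the
constant $\sqrt n$ \cite[\S\,5.2]{GR}. Any self-contained proof of it
must therefore establish that bound, and this is where the difficulty
lies. The two theorems together give the estimates of \cite{GR} for
several factors, in their refined form.

\begin{coro}\label{Cor}
Let $E_1,\ldots,E_N$ be Hermitian adelic bundles over a number field, of
dimensions $n_1,\ldots,n_N\ge1$, and let $T=E_1\otimes\cdots\otimes E_N$.
Then
\begin{gather}
0\le\sum_{i=1}^N\log\Lambda(E_i)-\log\Lambda(T)
\le\frac12\sum_{i=2}^N(H_{n_i}-1),\label{cmin}\\
0\le\mmax(T)-\sum_{i=1}^N\mmax(E_i)
\le\frac12(H_{n_1\cdots n_N}-1).\label{cmax}
\end{gather}
\end{coro}

Bounds of type \eqref{cmax} are also due to Chen \cite{Chen}, Andr\'e
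\cite{Andre}, and Bost and Chen \cite{BC}. A recent preprint of Chen and
Yuan \cite{CY} proves Bost's conjecture that the difference in
\eqref{cmax} vanishes. For the minimum, that equality yields
$\Lambda(E\otimes F)\ge e^{-\mmax(E)-\mmax(F)}$, which is weaker than
Theorem~\ref{Tprin}. We do not use it.

Our proof runs as follows. Normalize $\Lambda(E)=1$. We show that the
graded pieces of \emph{every} graded quotient of the symmetric algebra of
$E\du$, with their quotient norms, have asymptotically nonnegative slope.
A counterexample whose ideal is maximal among counterexamples must be a
domain, with Hilbert polynomial of some degree $r\ge1$. Dividing it by an
element supplied by Minkowski's theorem shows that its asymptotic slope
$\sigma$ satisfies $(r+1)\sigma\ge\sigma$, so $\sigma\ge0$ after all. For
the symmetric algebra itself the slopes are explicit, and
Theorem~\ref{Tsiegel} follows.

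Several of these ideas have precedents. Cutting by small sections is
Zhang's strategy. Applying Minkowski's theorem to high symmetric powers
and factoring binary forms is that of Roy and Thunder. The exact sequence
given by multiplication by a section underlies the proof of the
arithmetic Hilbert--Samuel theorem by Abbes and Bouche \cite{AB}, and
subquotient norms are used systematically by Randriambololona \cite{Ran}
and Ni \cite{Ni}. The closest work is that of Chen and Moriwaki
\cite[Chapter 7]{CM}, who deduce a Siegel lemma from a Nakai--Moishezon
criterion for semipositive metrized line bundles, and of Balla\"y
\cite{Bal}, who uses that criterion to identify $\log\Lambda(E)$ with the
asymptotic minimal slope of the symmetric powers of $E\du$. Balla\"y's
formula contains our Proposition~\ref{Pkey} for the symmetric algebra
itself. Our inequality \eqref{cut} has an intersection-theoretic
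counterpart in \cite{CM2}.

The simplification comes from running the induction on all homogeneous
ideals, with quotient norms throughout, and from asking only for a lower
bound on degrees. Degrees are additive, so small sections never have to
be lifted from a subvariety. We need no metrized line bundle, no height
of a variety and no theorem on the existence of limits. Beyond the linear
algebra of slopes, we use Minkowski's first theorem for lattices and two
theorems of Hilbert \cite[Theorems 1.2 and 1.11]{Eis}: a polynomial ring
over a field is Noetherian, and the Hilbert function of a graded quotient
of it is eventually polynomial. The passage from Theorem~\ref{Tsiegel} to
Theorem~\ref{Tprin} is the short determinant argument of \cite{GR}, which
goes back to Kitaoka \cite[Chapter 7]{Kit}. We include it in
Section~\ref{Stens}. Zhang's inequalities for the higher minima are not
needed, and we do not reprove them.

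\section{Background on slope theory}\label{Srap}

Everything in this section is classical; see \cite[Appendix]{Bost} and
\cite{Gau}. Let $k\subset\qb$ be a number field. For a place $v$ of $k$,
let $\C_v$ be the completion of an algebraic closure of $k_v$, with the
absolute value extending the usual one of $\Q_v$, and put
$w_v=[k_v:\Q_v]/[k:\Q]$. The weights $w_v$ of the archimedean places add
up to $1$.

\subsection{Hermitian adelic bundles}
Let $|\cdot|_{2,v}$ be the Hermitian norm of $\C_v^n$ if $v$ is
archimedean, and the maximum norm otherwise. A \emph{Hermitian adelic
bundle} over $k$ is a $k$-vector space $E$ of finite dimension $n$ with
norms $\|\cdot\|_v$ on the spaces $E\otimes\C_v$ which, in some $k$-basis,
are given by $x\mapsto|a_vx|_{2,v}$ for an adelic matrix
$(a_v)\in\GL_n(k_{\mathbf A})$. A basis of $E\otimes\C_v$ is
\emph{orthonormal} if it identifies $\|\cdot\|_v$ with $|\cdot|_{2,v}$.

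Subspaces carry the induced norms and quotients the quotient norms. At
each place, a subspace $W\subset E$ has an orthonormal basis that extends
to one of $E$, and the added vectors give an orthonormal basis of $E/W$.
The dual $E\du$ and the tensor product $E\otimes F$ are normed so that
duals and tensor products of orthonormal bases are orthonormal. In
particular $\|x\otimes y\|_v=\|x\|_v\|y\|_v$. These operations, and
finite extensions of $k$, again produce Hermitian adelic bundles.

\subsection{Heights and degrees}
The logarithmic \emph{height} of $x\in E\setminus\{0\}$, the
\emph{degree} of $E$ and the \emph{slope} of $E\ne0$ are
$$h(x)=\sum_vw_v\log\|x\|_v,\qquad
\dg E=-\sum_vw_v\log|\det a_v|_v,\qquad
\hmu(E)=\frac{\dg E}{\dim E},$$
with $\dg 0=0$. By the product formula, $a_v$ may be taken to be the
matrix of any fixed $k$-basis in any orthonormal basis at $v$. These
numbers do not change under finite extension of $k$. They are therefore
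defined for vectors and subquotients of $E\otimes\qb$, by computing over
any field of definition. We put
$$\Lambda(E)=\inf\{e^{h(x)}\,;\ x\in E\otimes\qb,\ x\ne0\},$$
which is denoted $\Lambda(\overline E,\qb)$ in \cite{GR}.

Computing in orthonormal bases gives
$\hmu(E\otimes F)=\hmu(E)+\hmu(F)$ and
\begin{equation}\label{add}
\dg(\qb x)=-h(x),\qquad\dg E\du=-\dg E,\qquad\dg E=\dg W+\dg(E/W).
\end{equation}
Let $\varphi\colon V\to W$ be a linear bijection whose operator norm at
each place $v$ is at most $c_v$, with $c_v=1$ for almost all $v$. Its
determinant in orthonormal bases has absolute value at most
$c_v^{\dim V}$, so
\begin{equation}\label{pente}
\dg W\ge\dg V-(\dim V)\sum_vw_v\log c_v.
\end{equation}

\subsection{Maximal slope}\label{Smax}
The slopes of the nonzero subspaces of $E$ have a maximum, denoted
$\mmax(E)$. It is invariant under finite extension of $k$
\cite[Proposition A.2]{Bost}, for the following reason. Let $K/k$ be
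Galois and let $U,W$ be subspaces of $E\otimes K$. Applying \eqref{add}
and \eqref{pente} to $U/(U\cap W)\to(U+W)/W$ gives
$$\dg(U+W)+\dg(U\cap W)\ge\dg U+\dg W.$$
Hence a sum of subspaces of maximal slope has maximal slope. The sum of
all of them is Galois stable, so it is defined over $k$.

Thus every nonzero subspace of $E\otimes\qb$ has slope at most
$\mmax(E)$. For lines this says $\Lambda(E)e^{\mmax(E)}\ge1$, which is
the lower bound of Theorem~\ref{Tsiegel}. In particular $\Lambda(E)>0$.

\subsection{Symmetric powers}
We give $S^\ell(V)$ the quotient norms of $V^{\otimes\ell}$. For
$i\in\N^n$ with $i_1+\cdots+i_n=\ell$, let
$m_i=\ell!/(i_1!\cdots i_n!)$. Let $\gamma(n,\ell)$ be the mean of
$\log m_i$ over all such $i$.

\begin{lemma}\label{Lsym}
If $\dim V=n\ge1$, then
$\hmu(S^\ell(V))=\ell\,\hmu(V)+\frac12\gamma(n,\ell)$. Moreover
$\gamma(n,\ell)\le\ell\log n$, and $\gamma(n,\ell)/\ell\to H_n-1$ as
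$\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be orthonormal at $v$. Exactly $m_i$ vectors of the
tensor basis of $V^{\otimes\ell}$ map to the monomial $e^i$. So the $e^i$
form an orthonormal basis if $v$ is finite, and the $\sqrt{m_i}\,e^i$ do
if $v$ is archimedean. Triangularizing $a_v$ shows that
$\det S^\ell(a_v)=(\det a_v)^{\ell\dim S^\ell(V)/n}$, and the formula for
the slope follows. The upper bound holds because $\sum_im_i=n^\ell$.

The limit is needed only for the refined constant, and is trivial for
$n=1$. For fixed $n\ge2$, Stirling's formula gives
$\log m_i=-\sum_ji_j\log(i_j/\ell)+O(\log\ell)$ uniformly in $i$. Hence
$\gamma(n,\ell)/\ell$ tends to the mean of $-\sum_jt_j\log t_j$ on the
simplex $\{t_j\ge0,\ \sum_jt_j=1\}$, which is
$$-n(n-1)\int_0^1(1-t)^{n-2}\,t\log t\;\mathrm{d}t=H_n-1.\qedhere$$
\end{proof}

\subsection{Minkowski's theorem}
Minkowski's first theorem says that a Euclidean lattice of rank $q$ and
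covolume $\delta$ has a nonzero vector of squared length at most
$q\,\delta^{2/q}$. Over a number field it takes the following form.

\begin{lemma}\label{Lmink}
Let $V$ be a Hermitian adelic bundle of dimension $m\ge1$ over a number
field $K$ of degree $D$ and discriminant $\Delta$. Some nonzero $x\in V$
satisfies
$$h(x)\le-\hmu(V)+\frac12\log m+\frac1{2D}\log|\Delta|.$$
\end{lemma}

\begin{proof}
The vectors of norm at most $1$ at all finite places form a lattice of
rank $mD$. For the quadratic form $\sum_\tau\|x\|_\tau^2$, where $\tau$
runs over the complex embeddings of $K$, its covolume is
$|\Delta|^{m/2}e^{-D\dg V}$. A shortest nonzero vector $x$ then satisfies
$$e^{2h(x)}\le\prod_\tau\|x\|_\tau^{2/D}\le\frac1D\sum_\tau\|x\|_\tau^2
\le m\,|\Delta|^{1/D}e^{-2\hmu(V)}.\qedhere$$
\end{proof}

\section{The absolute Siegel lemma}\label{Ssiegel}

\subsection{Graded quotients}
Fix a nonzero Hermitian adelic bundle $E$, and let
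$R=\bigoplus_{\ell\ge0}S^\ell(E\du)\otimes\qb$ be the ring of polynomial
functions on $E\otimes\qb$. A \emph{graded quotient} is an algebra
$A=R/I$ with $I$ a homogeneous ideal. Since $I$ is finitely generated,
all the pieces $A_\ell$ are defined over a single number field. We give
$A_\ell$ the quotient norms of $(E\du)^{\otimes\ell}$. The product of $A$
is induced by the tensor product, so taking infima over lifts gives
\begin{equation}\label{mult}
\|PQ\|_v\le\|P\|_v\|Q\|_v
\end{equation}
for all homogeneous $P,Q\in A\otimes\C_v$.

\begin{prop}\label{Pkey}
If $\Lambda(E)\ge1$, every graded quotient $A$ of $R$ has the following
property:
\begin{equation}\tag{$\star$}
\text{for each $\varepsilon>0$,}\quad
\dg A_\ell\ge-\varepsilon\ell\dim A_\ell\quad\text{for all large $\ell$.}
\end{equation}
\end{prop}

The induction step is provided by the next lemma.

\begin{lemma}\label{Lexact}
Let $A$ be a graded quotient and let $P\in A_d$ be nonzero, with $d\ge1$.
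Put $B=A/\Ann(P)$ and $C=A/PA$. For $\ell>d$ we have
$\dim A_\ell=\dim B_{\ell-d}+\dim C_\ell$ and
$$\dg A_\ell\ge\dg B_{\ell-d}-h(P)\dim B_{\ell-d}+\dg C_\ell.$$
\end{lemma}

\begin{proof}
The norms of $B$ and $C$ are the quotients of those of $A$.
Multiplication by $P$ is a bijection from $B_{\ell-d}$ onto the subspace
$PA_{\ell-d}$ of $A_\ell$, and the quotient of $A_\ell$ by this subspace
is $C_\ell$. By \eqref{mult} the bijection has norm at most $\|P\|_v$ at
$v$. Now apply \eqref{add} and \eqref{pente}.
\end{proof}

\subsection{Noetherian induction}

\begin{proof}[Proof of Proposition~\ref{Pkey}]
Suppose the proposition false. Since $R$ is Noetherian, there is a
homogeneous ideal $I$ maximal among those for which $A=R/I$ fails
$(\star)$. Every quotient of $A$ by a nonzero homogeneous ideal then
satisfies $(\star)$. Also $A_1\ne0$, since otherwise $A_\ell=0$ for all
$\ell\ge1$.

\smallskip
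$\bullet$ \emph{The ring $A$ is a domain.}
Otherwise some nonzero $P\in A_d$ has a nonzero annihilator, and $d\ge1$
because $A_0=\qb$. Both $B$ and $C$ in Lemma~\ref{Lexact} then satisfy
$(\star)$. For each $\varepsilon>0$ and all large $\ell$, the lemma gives
$$\dg A_\ell\ge-(\varepsilon\ell+|h(P)|)\dim A_\ell.$$
So $A$ satisfies $(\star)$, which is false.

\smallskip
$\bullet$ \emph{We have $\dim A_1\ge2$.}
Otherwise $A_1=\qb u$, and its dual is isometric to a line $\qb x$ of
$E\otimes\qb$. By \eqref{add} and the hypothesis $\Lambda(E)\ge1$, we get
$h(u)=-h(x)\le0$. Then $A_\ell=\qb u^\ell$, and \eqref{mult} gives
$\dg A_\ell=-h(u^\ell)\ge-\ell h(u)\ge0$. Again $A$ would satisfy
$(\star)$.

\smallskip
$\bullet$ \emph{The Hilbert polynomial of $A$ is not constant.}
Take linearly independent $u,u'\in A_1$. A nonzero binary form over $\qb$
is a product of linear forms, so its value at $(u,u')$ is nonzero in the
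domain $A$. Therefore $\dim A_\ell\ge\ell+1$, and
$$\dim A_\ell=c\,\ell^r+O(\ell^{r-1})\qquad\text{with $c>0$ and $r\ge1$.}$$

\smallskip
$\bullet$ \emph{Conclusion.}
Put $\sigma=\liminf_{\ell\to\infty}\hmu(A_\ell)/\ell$. The failure of
$(\star)$ means that $-\infty\le\sigma<0$.

Fix $d\ge1$ and a nonzero $P\in A_d$. In Lemma~\ref{Lexact} we now have
$B=A$, so $\dim C_\ell=\dim A_\ell-\dim A_{\ell-d}=O(\ell^{r-1})$. As $C$
satisfies $(\star)$, it follows that $\dg C_\ell\ge-o(\ell^r)$. The lemma
becomes
$$\dg A_\ell-\dg A_{\ell-d}\ge-c\,h(P)\,\ell^r-o(\ell^r).$$
Adding these inequalities for the indices $\ell,\ell-d,\ell-2d,\ldots$
that exceed $d$, we obtain
$$\dg A_\ell\ge-c\,h(P)\,\frac{\ell^{r+1}}{(r+1)d}-o(\ell^{r+1}).$$
Divide by $\ell\dim A_\ell$ and let $\ell\to\infty$ with $P$ fixed. This
gives
\begin{equation}\label{cut}
(r+1)\,\sigma\ge-\frac{h(P)}d\qquad
\text{for all $d\ge1$ and all nonzero $P\in A_d$.}
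\end{equation}
In particular $\sigma$ is finite.

All the $A_d$ are defined over one number field, and their dimensions
grow polynomially. Lemma~\ref{Lmink} thus provides a nonzero $P_d\in A_d$
with $-h(P_d)\ge\hmu(A_d)-O(\log d)$. Insert $P_d$ in \eqref{cut} and
take the lower limit as $d\to\infty$. We find $(r+1)\sigma\ge\sigma$.
Since $r\ge1$, this contradicts $\sigma<0$.
\end{proof}

\subsection{From symmetric powers to the minimum}

\begin{proof}[Proof of Theorem~\ref{Tsiegel}]
The lower bound was obtained in \S\,\ref{Smax}. We first prove that
\begin{equation}\label{herm}
\log\Lambda(E)+\hmu(E)\le\tfrac12(H_n-1)\le\tfrac12\log n.
\end{equation}
Multiplying all archimedean norms of $E$ by $t>0$ multiplies $\Lambda(E)$
by $t$ and lowers $\hmu(E)$ by $\log t$. So we may assume $\Lambda(E)=1$.
Proposition~\ref{Pkey} for $A=R$ and Lemma~\ref{Lsym} then give
$$0\le\lim_{\ell\to\infty}\frac{\hmu(S^\ell(E\du))}{\ell}
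=-\hmu(E)+\tfrac12(H_n-1),$$
and the same lemma shows $H_n-1\le\log n$. This proves \eqref{herm}. To
conclude, apply \eqref{herm} to a subspace $W$ of maximal slope, and use
$\Lambda(E)\le\Lambda(W)$ and $\dim W\le n$.
\end{proof}

\section{Minima and tensor products}\label{Stens}

\begin{proof}[Proof of Theorem~\ref{Tprin}]
Let $x\in E\otimes F\otimes\qb$ be nonzero. Over a suitable number field
$K\supset k$, write $x=\sum_{j=1}^se_j\otimes f_j$ with $s$ minimal. The
$e_j$ then form a basis of a subspace $E'\subset E\otimes K$, and the
$f_j$ a basis of a subspace $F'\subset F\otimes K$.

At a place $v$ of $K$, let $X_v$ and $Y_v$ be the matrices whose columns
are the coordinates of the $e_j$ and of the $f_j$ in orthonormal bases of
$E'$ and $F'$. The coordinates of $x$ in the product basis are the
entries of $M_v=X_v\,{}^{\mathrm t}Y_v$. If $v$ is finite, $\|x\|_v$ is
the largest absolute value of these entries, so
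$|\det M_v|_v^{1/s}\le\|x\|_v$. If $v$ is archimedean, $\|x\|_v^2$ is the
sum of the squared lengths of the columns of $M_v$. Hadamard's inequality
and the inequality of the means then give
$|\det M_v|_v^{1/s}\le\|x\|_v/\sqrt s$. Taking logarithms and summing
with the weights $w_v$, we get
$$h(x)\ge\tfrac12\log s-\hmu(E')-\hmu(F').$$
By \eqref{herm} applied to $E'$, we have
$\frac12\log s-\hmu(E')\ge\log\Lambda(E')\ge\log\Lambda(E)$. By
\S\,\ref{Smax}, we have $\hmu(F')\le\mmax(F)$. Hence
$h(x)\ge\log\Lambda(E)-\mmax(F)$, and the theorem follows on taking the
infimum over $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The lower bounds hold because heights add under tensor products of
vectors, and slopes add under tensor products of subspaces. For the upper
bounds, Theorem~\ref{Tprin} applied $N-1$ times gives
$$\log\Lambda(T)\ge\log\Lambda(E_1)-\sum_{i=2}^N\mmax(E_i).$$
Bounding $\mmax(E_i)$ for $i\ge2$ by Theorem~\ref{Tsiegel} yields
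\eqref{cmin}. Using instead $\log\Lambda(E_1)\ge-\mmax(E_1)$, together
with the upper bound of Theorem~\ref{Tsiegel} for $T$, yields
\eqref{cmax}.
\end{proof}

\end{document}
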